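\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}{Example}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\std}{\operatorname{std}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Isometric Realizations of Singular Metrics in the Janet Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 57R45, 35A10.}
\keywords{singular metric, cross cap, Cartan--Janet theorem, isometric deformation}

\begin{document}
\maketitle

\begin{abstract}
 By the Cartan--Janet theorem, a real analytic Riemannian metric in
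 $n$ variables is locally induced by a map into $\R^N$, where
 $N=n(n+1)/2$. One can ask what remains of this theorem when the
 metric degenerates at a point. Enciso and Kamran treated a class of
 singular points of corank one, using a branched covering of the
 domain and $n-2$ additional dimensions. We show that at a
 non-degenerate singular point \emph{of any corank}, which we call a
 Whitney point, the metric is induced by a single-valued real analytic
 map into $\R^N$. The dimension $N$ cannot be lowered. The map has
 isometric deformations with arbitrarily many parameters unless the
 metric vanishes at the point, in which case it is rigid. For
 $n\ge 3$, we also show that no bound on the dimension survives if
 non-degeneracy is dropped.
\end{abstract}

\section{Introduction}

Let $g=\sum g_{\alpha\beta}\,dx_\alpha dx_\beta$ be a real analytic
symmetric tensor defined near the origin of $\R^n$, and suppose that
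$g(0)$ is positive semidefinite of rank $m$. We call $r:=n-m$ the
\emph{corank} of $g$, and the origin a \emph{singular point} if $r>0$.
A map germ $f:(\R^n,0)\to\R^Q$ is a \emph{realization} of $g$ if
\begin{equation}\label{eq:real}
   f_\alpha\cdot f_\beta=g_{\alpha\beta}
   \qquad (f_\alpha:=\partial f/\partial x_\alpha).
\end{equation}
Throughout the paper, the indices have the ranges
\[
   1\le \alpha,\beta,\gamma,\delta\le n,\qquad
   1\le i,j,k,l\le m,\qquad m+1\le a,b\le n,
\]
and $N:=n(n+1)/2$ denotes the \emph{Janet dimension}. When $r=0$, the
theorem of Janet \cite{J} and Cartan \cite{C} provides a real analytic
realization in $\R^N$.

The basic example of a singular point is given by the metric induced by
\begin{equation}\label{eq:std}
   f_{\std}(x)=\bigl((x_i)_i,\ (x_\alpha x_a)_{\alpha\le a}\bigr).
\end{equation}
This is the standard cross cap if $(n,r)=(2,1)$, the Whitney umbrella
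in $\R^{2n-1}$ if $r=1$, and the Veronese map if $r=n$. More generally,
let $f$ be a $C^\infty$-map germ, and take coordinates in which the
$\partial/\partial x_a$ span the kernel of $df$ at the origin. We say
that $f$ is of \emph{Whitney type} if the vectors
\[
   f_i(0),\qquad f_{\alpha a}(0)\quad(\alpha\le a)
\]
are linearly independent. This does not depend on the choice of such
coordinates.

Hasegawa, Honda, Naokawa, Umehara and Yamada \cite{HHNUY} discovered
that the second order coefficients of a cross cap in $\R^3$ are
intrinsic. The reason is that the derivative of $f$ in the null
direction vanishes, so that inner products of second derivatives of
$f$ can be read off from the metric. In any dimension and corank, the
same observation attaches to $g$ a quadratic form, which is the Gram
form of the vectors $f_{\alpha a}(0)$ for every realization $f$. Two
linear conditions on the $2$-jet of $g$ are needed to define this form,
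and it must be positive semidefinite if a smooth realization exists.
We call the origin a \emph{Whitney point} if the two conditions hold
and the form is positive definite (cf.\ Definition~\ref{def:whitney}).
Our main result (Theorem~\ref{thm:main}) is that
\begin{quote}
 \emph{at a Whitney point, of any dimension $n$ and any corank $r$,
 the metric has a real analytic realization in $\R^{n(n+1)/2}$.}
\end{quote}
For example, this applies to the metric of $f_{\std}$ plus an arbitrary
real analytic tensor vanishing to third order. In corank one, the
hypothesis says that $\det g$ has a non-degenerate minimum and that $g$
satisfies Kossowski's admissibility condition, without which there is
no $C^2$-realization in any dimension (cf.\ Corollary~\ref{cor:one}).

Realizations of singular metrics have mostly been studied on surfaces
(cf.\ \cite{K}, \cite{HHNSUY}, \cite{HNUY} and \cite{HNUY2}). The papers
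\cite{K} and \cite{HNUY2} concern wave fronts, whose singular points
form curves. For $(n,r)=(2,1)$, Whitney points are the intrinsic cross
caps of \cite{HHNSUY}. Honda, Naokawa, Umehara and Yamada \cite{HNUY}
realized them by formal power series and asked for actual realizations.
Our proof includes the real analytic case of their question, but our
concern is with higher dimensions. There, the closest earlier work is
that of Enciso and Kamran \cite{EK}. Writing $x=(x',x_n)$, they consider
the metrics
\begin{equation}\label{eq:EK}
   g=\bigl(|x'|^2+x_n^{2q}\bigr)F(x)\,dx_n^2
     +\sum_{j,k<n}g_{jk}\,dx_jdx_k,\qquad
   \partial_ng_{jk}(x',0)=O(|x'|^2),
\end{equation}
where $q\ge 1$, $F(0)>0$ and $(g_{jk})$ is positive definite. By means
of Leray's theory of characteristic Cauchy problems, they obtain an
isometric map into $\R^{N+n-2}$ which is defined on a finite branched
covering of a punctured neighborhood of the origin. In the
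non-degenerate case $q=1$, our theorem removes both the covering and
the $n-2$ extra dimensions, extends the map analytically across the
singular point, and weakens the last condition in \eqref{eq:EK} to the
necessary one, $\partial_ng_{jk}(0)=0$. For corank $r\ge 2$ we know of
no earlier result of Cartan--Janet type.

The observation of \cite{HHNUY} is used twice in the proof. It first
dictates a part of the $2$-jet of $f$, and exactly enough dimensions
are left to solve the Gauss equation for the remaining part. It then
reappears in the linearization of \eqref{eq:real}, through the relation
$f_a=\sum x_\gamma f_{\gamma a}+O(|x|^2)$. This relation replaces $r$
of the $n$ equations of the usual Cauchy problem by equations of Euler
type, which need no initial data. The other $m$ equations take their
data on a hyperplane containing all the null directions, whereas the
initial hyperplane of \cite{EK} is transversal to the null direction.

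We also show that the dimension $N$ is optimal, and that $\R^N$ can be
replaced by any real analytic Riemannian $N$-manifold. The isometric
deformations of the standard cross cap found in \cite{HHNUY} have
counterparts whenever $n\ge2$ and $r<n$, while the realization is
unique if $r=n$. We do not determine which degenerate singular points
are realizable, but the last section shows that the theorem fails for
them in general. A metric \eqref{eq:EK} with $q=2$ may have no
$C^2$-realization at all, and for $n\ge 3$ a realizable metric with an
isolated singular point may need arbitrarily many dimensions. We stay
in the real analytic category; according to \cite{OAI}, the
$C^\infty$ version fails already for $(n,r)=(2,0)$.

\section{Intrinsic second order data of singular metrics}
\label{sec:jet}

We denote by $\Ord_d$ the set of power series in $x$ (with scalar,
vector or tensor values) having no terms of degree less than $d$. Put
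\[
   \Gamma_{\alpha\beta,\gamma}:=\tfrac12\bigl(
     \partial_\alpha g_{\beta\gamma}+\partial_\beta g_{\alpha\gamma}
     -\partial_\gamma g_{\alpha\beta}\bigr).
\]
These functions determine the first derivatives of $g$, because
$\partial_\gamma g_{\alpha\beta}
=\Gamma_{\gamma\alpha,\beta}+\Gamma_{\gamma\beta,\alpha}$.
Every $C^2$-realization $f$ satisfies
\begin{equation}\label{eq:chris}
   f_{\alpha\beta}\cdot f_\gamma=\Gamma_{\alpha\beta,\gamma}.
\end{equation}
Following \cite{K} and \cite{HHNSUY}, we say that $g$ is
\emph{admissible} if
$\sum_\gamma\Gamma_{\alpha\beta,\gamma}(0)Z_\gamma=0$
for every null vector $Z$ of $g(0)$. By \eqref{eq:chris}, this is
necessary for the existence of a $C^2$-realization. A real analytic
coordinate system centered at the origin is called \emph{adapted} if
\[
   g-\sum_i dx_i^2\in\Ord_2 .
\]

Admissibility is equivalent to the existence of adapted coordinates.
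Indeed, if $g$ is admissible, we make $g(0)=\sum dx_i^2$ by a linear
change and set
\[
   y_i:=x_i+\tfrac12\sum_{\alpha,\beta}
        \Gamma_{\alpha\beta,i}(0)x_\alpha x_\beta,\qquad y_a:=x_a .
\]
Then $g$ and $\sum dy_i^2$ have the same value and the same
$\Gamma_{\alpha\beta,\gamma}$ at the origin, so $y$ is adapted.
Conversely, if $y$ is adapted, then
$\Gamma_{\alpha\beta,\gamma}=\sum_i
\partial_\alpha\partial_\beta y_i\,\partial_\gamma y_i$ at the origin,
and each $dy_i$ annihilates the null vectors.

In adapted coordinates, we set
\[
   T_{\alpha\beta,\gamma\delta}:=
   \partial_\delta\Gamma_{\alpha\beta,\gamma}(0).
\]
These numbers determine the $2$-jet of $g$. Consider the condition
\begin{equation}\label{eq:sym}
   T_{\alpha\beta,ab}=T_{\alpha\beta,ba}
   \qquad\text{for all }\alpha,\beta,a,b,
\end{equation}
which is empty if $r\le 1$. Let $W$ be the vector space spanned by the
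monomials $x_ax_\alpha$. Under \eqref{eq:sym}, the formula
\begin{equation}\label{eq:form}
   \langle x_bx_\alpha,\,x_ax_\beta\rangle:=T_{b\alpha,a\beta}
\end{equation}
gives a well-defined bilinear form on $W$. It is symmetric, since
$T_{b\alpha,a\beta}-T_{a\beta,b\alpha}$ and
$T_{\alpha\beta,ab}-T_{\alpha\beta,ba}$ are both equal to
\[
   \tfrac12\bigl(
    \partial_b\partial_\alpha g_{\beta a}
   +\partial_b\partial_\beta g_{\alpha a}
   -\partial_a\partial_\alpha g_{\beta b}
   -\partial_a\partial_\beta g_{\alpha b}\bigr)(0).
\]

\begin{definition}\label{def:whitney}
 The origin is a \emph{Whitney point} of $g$ if there are adapted
 coordinates in which \eqref{eq:sym} holds and the form
 \eqref{eq:form} is positive definite.
\end{definition}

This is a condition on the $2$-jet of $g$ only. The next proposition
extends to our setting the computation by which the invariants
$a_{02}$, $a_{20}$, $a_{11}$ of a cross cap were shown to be intrinsic
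in \cite{HHNUY}.

\begin{proposition}\label{prop:gram}
 Let $f$ be a $C^\infty$-realization of $g$ in some Euclidean space.
 Then, in every adapted coordinate system,
 \begin{equation}\label{eq:gram}
    f_{\alpha\beta}(0)\cdot f_{a\delta}(0)=T_{\alpha\beta,a\delta}.
 \end{equation}
 In particular, \eqref{eq:sym} holds and the form \eqref{eq:form} is
 positive semidefinite. It is positive definite if and only if $f$ is
 of Whitney type.
\end{proposition}

\begin{proof}
 Differentiating \eqref{eq:chris}, we get
 \begin{equation}\label{eq:T}
    T_{\alpha\beta,\gamma\delta}
    =f_{\alpha\beta\delta}\cdot f_\gamma
     +f_{\alpha\beta}\cdot f_{\gamma\delta}
 \end{equation}
 at the origin. Since $f_a(0)=0$, this gives \eqref{eq:gram}. Thus
 \eqref{eq:form} is the Gram form of the vectors $f_{a\delta}(0)$. By
 \eqref{eq:chris}, these are perpendicular to the orthonormal vectors
 $f_i(0)$, and the last statement follows.
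\end{proof}

\begin{remark}
 If $g$ has a smooth realization, then in adapted coordinates
 $g+\epsilon\sum_{\alpha\le a}d(x_\alpha x_a)^2$ has a Whitney point
 for every $\epsilon>0$. So Whitney points are open and dense among the
 $2$-jets of realizable metrics of corank $r$.
\end{remark}

We now realize the $2$-jet of $g$ in the Janet dimension. Let $\Lambda$
be the set of unordered pairs $\{\alpha,\beta\}$, repetition allowed,
other than the $m$ pairs $\{1,j\}$. It has $N-m$ elements, and contains
all the pairs $\{\alpha,a\}$.

\begin{proposition}\label{prop:model}
 Suppose that $g$ has a Whitney point, and take coordinates as in
 Definition~\ref{def:whitney}. Then there are vectors
 $p_{\alpha\beta}=p_{\beta\alpha}\in\R^{N-m}$ and cubic forms
 $\phi_1,\dots,\phi_m$ such that the $p_{\alpha\beta}$ with
 $\{\alpha,\beta\}\in\Lambda$ form a basis of $\R^{N-m}$, and the map
 \[
    f^0:=\Bigl(x_1+\phi_1,\dots,x_m+\phi_m,\
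      \tfrac12\sum_{\alpha,\beta}p_{\alpha\beta}x_\alpha x_\beta\Bigr)
 \]
 into $\R^N$ satisfies $g-df^0\cdot df^0\in\Ord_3$.
\end{proposition}

\begin{proof}
 We regard $W$ as a Euclidean space by \eqref{eq:form}. By
 \eqref{eq:sym}, there is a unique $p'_{\alpha\beta}\in W$ with
 $\langle p'_{\alpha\beta},x_ax_\delta\rangle=T_{\alpha\beta,a\delta}$
 for all $a,\delta$. In particular $p'_{a\delta}=x_ax_\delta$, so that
 \begin{equation}\label{eq:pprime}
    p'_{\alpha\beta}\cdot p'_{a\delta}=T_{\alpha\beta,a\delta}.
 \end{equation}
 We set
 \[
    K_{\alpha\beta\gamma\delta}:=
      T_{\alpha\gamma,\delta\beta}-T_{\beta\gamma,\delta\alpha}
      -\bigl(p'_{\alpha\gamma}\cdot p'_{\beta\delta}
            -p'_{\alpha\delta}\cdot p'_{\beta\gamma}\bigr).
 \]
 The first two terms add up to
 \[
    \tfrac12\bigl(\partial_\beta\partial_\gamma g_{\alpha\delta}
    -\partial_\beta\partial_\delta g_{\alpha\gamma}
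    -\partial_\alpha\partial_\gamma g_{\beta\delta}
    +\partial_\alpha\partial_\delta g_{\beta\gamma}\bigr)(0),
 \]
 so $K$ has all the algebraic symmetries of a curvature tensor. By
 \eqref{eq:pprime} it vanishes when its last index exceeds $m$, and
 hence when any index does.

 Next we find vectors $p''_{ij}=p''_{ji}$ in a Euclidean space $H$ of
 dimension $m(m-1)/2$ such that
 \begin{equation}\label{eq:gauss}
    p''_{ik}\cdot p''_{jl}-p''_{il}\cdot p''_{jk}=K_{ijkl},
 \end{equation}
 and such that the $p''_{kl}$ with $2\le k\le l$ form a basis of $H$.
 This step is Cartan's (cf.\ \cite{C} and \cite{BBG}); we recall the
 argument. The expression
 \[
    S(ik,jl):=\tfrac13(K_{ijkl}+K_{kjil})
      +\lambda(\delta_{ik}\delta_{jl}+\delta_{ij}\delta_{kl}
               +\delta_{il}\delta_{jk})
 \]
 defines a symmetric bilinear form on symmetric $m\times m$ matrices,
 which is positive definite for large $\lambda$. By the Bianchi
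 identity, $S(ik,jl)-S(il,jk)=K_{ijkl}$. So there are vectors
 $v_{ij}=v_{ji}$, linearly independent for $i\le j$, which satisfy
 \eqref{eq:gauss}. Let $H$ be the span of the $v_{kl}$ with
 $k,l\ge 2$. For $(i,j)\ne(1,1)$, let $p''_{ij}$ be the orthogonal
 projection of $v_{ij}$ to $H$. The equations \eqref{eq:gauss} in which
 the index $1$ occurs at most once remain true, because one factor of
 each product lies in $H$. By skew-symmetry, the other equations reduce
 to
 \[
    p''_{11}\cdot v_{kl}=K_{1k1l}+p''_{1k}\cdot p''_{1l}
    \qquad(k,l\ge 2),
 \]
 and these define $p''_{11}\in H$.

 Put $p''_{a\delta}=p''_{\delta a}:=0$ and
 $p_{\alpha\beta}:=(p'_{\alpha\beta},p''_{\alpha\beta})\in W\oplus H$.
 The $p_{\alpha\beta}$ with $\{\alpha,\beta\}\in\Lambda$ form a basis of
 $W\oplus H$, which we identify with $\R^{N-m}$. The numbers
 \[
    D_{\alpha\beta,\gamma\delta}:=
    T_{\alpha\beta,\gamma\delta}-p_{\alpha\beta}\cdot p_{\gamma\delta}
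 \]
 vanish for $\gamma>m$ by \eqref{eq:pprime}. By \eqref{eq:gauss} they
 satisfy $D_{\alpha\gamma,\delta\beta}=D_{\beta\gamma,\delta\alpha}$.
 Hence $D_{\alpha\beta,k\delta}$ is symmetric in $\alpha,\beta,\delta$,
 and we set
 $\phi_k:=\frac16\sum D_{\alpha\beta,k\delta}x_\alpha x_\beta x_\delta$.
 The coordinates are adapted for the metric $df^0\cdot df^0$, and
 \eqref{eq:T} shows that this metric has the same numbers
 $T_{\alpha\beta,\gamma\delta}$ as $g$. So the two $2$-jets agree.
\end{proof}

\section{The linearized equation at a Whitney point}
\label{sec:linear}

In this section, we fix vectors $p_{\alpha\beta}$ as in
Proposition~\ref{prop:model} and consider maps
\begin{equation}\label{eq:f}
   f=\Bigl(x_1,\dots,x_m,\
      \tfrac12\sum p_{\alpha\beta}x_\alpha x_\beta\Bigr)+\phi,
   \qquad \phi\in\Ord_3 .
\end{equation}
Our aim is to solve the equation
\begin{equation}\label{eq:lin}
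   f_\alpha\cdot V_\beta+f_\beta\cdot V_\alpha=h_{\alpha\beta}
\end{equation}
for an $\R^N$-valued function $V$, where $V_\alpha:=\partial_\alpha V$,
with estimates that are uniform in $f$.

We use an $\ell^1$-version of Cauchy's majorants, with three different
scales. Given $0<\kappa<1$, we assign to the variables the weights
\[
   w_1:=\kappa^2\quad(\text{if }m\ge1),\qquad
   w_j:=\kappa\quad(2\le j\le m),\qquad w_a:=1 .
\]
For a power series $u=\sum u_\mu x^\mu$ and $s>0$, we set
\[
   \|u\|_s:=\sum_\mu |u_\mu|\,\frac{\mu!}{|\mu|!}\,w^\mu s^{|\mu|}.
\]
The norm of a vector, matrix or tensor is the sum of the norms of its
entries. Since $n^{-|\mu|}\le\mu!/|\mu|!\le 1$, a series converges near
the origin if and only if its norm is finite for some $s$. If
$u\in\Ord_d$ converges, then $\|u\|_s=O(s^d)$ as $s\to0$. Let
$\Theta:=\sum x_\alpha\partial_\alpha$ be the Euler operator. Then
\begin{gather}
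   \|uv\|_s\le\|u\|_s\|v\|_s,\qquad \|x_\alpha\|_s=w_\alpha s,
   \label{eq:N1}\\
   \|\partial_\alpha u\|_s\le\frac{\|\Theta u\|_s}{w_\alpha s},
   \quad\text{with equality if $x_\alpha$ divides $u$},
   \label{eq:N2}\\
   \|\Theta^e u\|_{s'}\le\Bigl(\frac{s}{s-s'}\Bigr)^e\|u\|_s
   \qquad(0<s'<s,\ e=1,2).
   \label{eq:N3}
\end{gather}
It is enough to check these on monomials. The first follows from
Vandermonde's inequality
$\prod_\alpha\binom{\mu_\alpha+\mu'_\alpha}{\mu_\alpha}
\le\binom{|\mu|+|\mu'|}{|\mu|}$, the second is a direct computation,
and the third follows from
$d^e\theta^d\le d^e\exp(-(1-\theta)d)\le(1-\theta)^{-e}$ for
$0<\theta<1$. In particular, the series of finite norm form a Banach
algebra.

The null directions will give rise to the following operator of Euler
type. (For Cauchy problems with operators of a similar kind, see
\cite{BG}.)

\begin{lemma}\label{lem:euler}
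 For every $\zeta=(\zeta_a)$ in $\Ord_4$, the system
 \begin{equation}\label{eq:euler}
    (\Theta-2)\xi_a+\sum_b x_b\,\partial_a\xi_b=\zeta_a
 \end{equation}
 has a unique solution $(\xi_a)$ in $\Ord_4$, and
 $\sum_a\|\Theta\xi_a\|_s\le 4(1+5r)\|\zeta\|_s$.
\end{lemma}

\begin{proof}
 The left-hand side preserves degrees, so we may suppose that $\zeta$
 and $(\xi_a)$ are homogeneous of degree $d\ge4$. With
 $z:=\sum x_b\xi_b$, the system reads
 $(d-3)\xi_a+\partial_az=\zeta_a$. Multiplying by $x_a$ and summing,
 we see that a solution must be given by
 \[
    \Bigl(d-3+\sum_a x_a\partial_a\Bigr)z=\sum_a x_a\zeta_a,\qquad
    \xi_a=\frac{\zeta_a-\partial_az}{d-3}.
 \]
 The operator in parentheses acts diagonally on monomials, with
 eigenvalues at least $d-3$. So these formulas determine $z$ and
 $\xi_a$. They imply $\sum x_a\xi_a=z$, and therefore do give a
 solution. Finally, $\|z\|_s\le s\|\zeta\|_s/(d-3)$, and \eqref{eq:N2}
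 yields $\|\partial_az\|_s\le\frac{d+1}{d-3}\|\zeta\|_s\le5\|\zeta\|_s$.
 Since $d/(d-3)\le4$, the estimate follows.
\end{proof}

\begin{theorem}\label{thm:linear}
 There are constants $\kappa\in(0,1)$ and $C_1>0$, depending only on
 $n$, $m$ and the $p_{\alpha\beta}$, with the following property. Let
 $f$ be as in \eqref{eq:f}, and suppose that
 \begin{equation}\label{eq:small}
    0<s\le\kappa^3,\qquad \|\Theta^2\phi\|_s\le\kappa^5s^2 .
 \end{equation}
 Let $h\in\Ord_3$ be a symmetric tensor and let
 $c=(c_1,\dots,c_m)\in\Ord_4$ be independent of $x_1$, with $\|h\|_s$
 and $\|\Theta c\|_s$ finite. Then \eqref{eq:lin} has a unique solution
 $V$ such that the functions $\xi_\alpha:=V\cdot f_\alpha$ satisfy
 \[
    \xi_\alpha\in\Ord_4,\qquad \|\Theta\xi_\alpha\|_s<\infty,\qquad
    \xi_j|_{x_1=0}=c_j .
 \]
 Moreover, $V\in\Ord_3$ and
 $\|V\|_s\le C_1\bigl(\|h\|_s+s^{-1}\|\Theta c\|_s\bigr)$.
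\end{theorem}

\begin{proof}
 We drop the subscript $s$. The letter $C$ denotes constants that
 depend only on $n$, $m$ and the $p_{\alpha\beta}$, and \emph{not} on
 $\kappa$, $s$ or $\phi$.

 Let $J$ be the $N\times N$ matrix whose columns are the $f_k$ and the
 $f_{\alpha\beta}$ with $\{\alpha,\beta\}\in\Lambda$. By
 Proposition~\ref{prop:model}, $J(0)$ is invertible. By \eqref{eq:N2}
 and \eqref{eq:small}, we have $\|\partial_\alpha\phi\|\le\kappa^3s$
 and $\|\partial_\alpha\partial_\beta\phi\|\le\kappa$, whence
 $\|J-J(0)\|\le C\kappa$. For small $\kappa$, the Neumann series gives
 $\|J^{-1}\|\le C$. Furthermore, since $w_a=1$,
 \begin{equation}\label{eq:psi}
    \psi_a:=f_a-\sum_\gamma x_\gamma f_{\gamma a}
    =(1-\Theta)\partial_a\phi
    \quad\text{satisfies}\quad
    \|\psi_a\|\le\frac{\|\Theta^2\phi\|}{s}\le\kappa^5s .
 \end{equation}
 Expanding $f_{1j}$ and $\psi_a$ in the columns of $J$, we obtain
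 \begin{align}
    f_{1j}&=\sum_\Lambda A_j^{\alpha\beta}f_{\alpha\beta}
            +\sum_k A_j^kf_k,\label{eq:relA}\\
    f_a&=\sum_\gamma x_\gamma f_{\gamma a}
         +\sum_\Lambda B_a^{\alpha\beta}f_{\alpha\beta}
         +\sum_k B_a^kf_k,\label{eq:relB}
 \end{align}
 where the coefficients $A$ have norm at most $C$, and the coefficients
 $B$ have norm at most $C\kappa^5s$.

 As in the regular case (cf.\ \cite{BGY}), we take the $\xi_\alpha$ as
 the unknowns. Setting
 \[
    \eta_{\alpha\beta}:=\tfrac12\bigl(\partial_\alpha\xi_\beta
      +\partial_\beta\xi_\alpha-h_{\alpha\beta}\bigr),
 \]
 we can write \eqref{eq:lin} as
 $V\cdot f_{\alpha\beta}=\eta_{\alpha\beta}$. So a solution must satisfy
 \begin{align}
    \eta_{1j}&=\sum_\Lambda A_j^{\alpha\beta}\eta_{\alpha\beta}
               +\sum_k A_j^k\xi_k,\label{eq:R}\\
    \xi_a&=\sum_\gamma x_\gamma\eta_{\gamma a}
           +\sum_\Lambda B_a^{\alpha\beta}\eta_{\alpha\beta}
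           +\sum_k B_a^k\xi_k .\label{eq:F}
 \end{align}
 Conversely, suppose that $\xi=(\xi_\alpha)$ solves \eqref{eq:R} and
 \eqref{eq:F}. As $J$ is invertible, there is a unique $V$ with
 \begin{equation}\label{eq:V}
    V\cdot f_k=\xi_k,\qquad
    V\cdot f_{\alpha\beta}=\eta_{\alpha\beta}
    \quad(\{\alpha,\beta\}\in\Lambda).
 \end{equation}
 Then \eqref{eq:relA} and \eqref{eq:R} give $V\cdot f_{1j}=\eta_{1j}$,
 while \eqref{eq:relB} and \eqref{eq:F} give $V\cdot f_a=\xi_a$. Hence
 $V$ solves \eqref{eq:lin}. It remains to solve \eqref{eq:R} and
 \eqref{eq:F}.

 No $\eta_{\alpha\beta}$ with $\{\alpha,\beta\}\in\Lambda$ contains a
 derivative $\partial_1\xi_k$. Therefore \eqref{eq:R} has the form
 $\partial_1\xi_j=\Phi_j(\xi)$, where $\Phi_j(\xi)$ is a linear
 combination, with coefficients of norm at most $C$, of
 \[
    \partial_\beta\xi_k\quad(\beta\ne1),\qquad
    \partial_\beta\xi_a,\qquad \xi_k,\qquad h_{\alpha\beta}.
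 \]
 On the other hand, \eqref{eq:F} is the system \eqref{eq:euler} with
 right-hand side
 \[
    \Psi_a(\xi):=\sum_\gamma x_\gamma h_{\gamma a}
      -\sum_k x_k\,\partial_a\xi_k
      -2\sum_\Lambda B_a^{\alpha\beta}\eta_{\alpha\beta}
      -2\sum_k B_a^k\xi_k .
 \]
 For $\xi\in\Ord_4$, we have $\Phi_j(\xi)\in\Ord_3$ and
 $\Psi_a(\xi)\in\Ord_4$. We define $\tilde\xi\in\Ord_4$ by letting
 \[
    \tilde\xi_j:=c_j+\int_0^{x_1}\Phi_j(\xi)\,dx_1,
 \]
 and letting $(\tilde\xi_a)$ be the solution of \eqref{eq:euler} for
 $\zeta_a=\Psi_a(\xi)$. We look for the fixed points of the affine map
 $\xi\mapsto\tilde\xi$.

 Put $X:=\sum_j\|\Theta\xi_j\|$ and $Y:=\sum_a\|\Theta\xi_a\|$, and
 define $\tilde X$ and $\tilde Y$ similarly. By \eqref{eq:N2},
 including the case of equality,
 \begin{align*}
    \tilde X&\le\|\Theta c\|+C\kappa^2s\Bigl(\frac{X}{\kappa s}
        +\frac{Y}{\kappa^2s}+X+\|h\|\Bigr)\\
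      &\le\|\Theta c\|+C\bigl(\kappa X+Y+s\|h\|\bigr).
 \end{align*}
 Since $w_k\le\kappa$ and $w_a=1$, we have
 $\|x_k\partial_a\xi_k\|\le\kappa X$. So Lemma~\ref{lem:euler} gives
 \begin{align*}
    \tilde Y&\le C\Bigl(s\|h\|+\kappa X
        +\kappa^5s\Bigl(\frac{X+Y}{\kappa^2s}+\|h\|+X\Bigr)\Bigr)\\
      &\le C\bigl(\kappa X+\kappa^3Y+s\|h\|\bigr).
 \end{align*}
 The $\xi\in\Ord_4$ for which $|\xi|:=\sqrt\kappa\,X+Y$ is finite form
 a Banach space, and the two estimates combine to
 \[
    |\tilde\xi|\le C\sqrt\kappa\,|\xi|+\|\Theta c\|+Cs\|h\| .
 \]
 We now fix $\kappa$ so that $C\sqrt\kappa\le1/2$. Taking $h=0$ and
 $c=0$, we see that the linear part of the map has norm at most $1/2$.
 Hence there is a unique fixed point, and it satisfies
 $|\xi|\le2(\|\Theta c\|+Cs\|h\|)$. Since $\xi_k\in\Ord_4$ and
 $\eta_{\alpha\beta}\in\Ord_3$, the statements on $V$ follow from
 \eqref{eq:V}, \eqref{eq:N2} and the bound on $J^{-1}$.
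\end{proof}

\begin{remark}
 The degree $4$ in Lemma~\ref{lem:euler} is the point where
 Section~\ref{sec:jet} is needed. The system \eqref{eq:euler} is not
 invertible in degree $3$ when $n\ge2$ and $r\ge1$. That degree
 corresponds to the quadratic terms of the metric, which have already
 been matched in Proposition~\ref{prop:model}.
\end{remark}

\section{Isometric realizations and their deformations}
\label{sec:main}

The solution $V$ in Theorem~\ref{thm:linear} is no more regular than
$h$, so one derivative is lost in the nonlinear problem. We compensate
for this by Newton's method on shrinking domains (cf.\ \cite{M}). The
constants $\kappa$ and $C_1$ are those of Theorem~\ref{thm:linear}.

\begin{lemma}\label{lem:newton}
 There are constants $\epsilon_*,C_2>0$ with the following property.
 Let $0<s\le\kappa^3$, and let $f^0$ be a map of the form \eqref{eq:f}
 with remainder $\phi^0$. Suppose that $h^0:=g-df^0\cdot df^0$ belongs
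 to $\Ord_3$ and that
 \[
    \|\Theta^2\phi^0\|_s\le\kappa^5s^2/8,\qquad
    \|h^0\|_s\le\epsilon_*s^2 .
 \]
 Then $g$ has a real analytic realization $f$ of the form \eqref{eq:f}
 such that $\|f-f^0\|_{s/2}\le C_2\|h^0\|_s$.
\end{lemma}

\begin{proof}
 Put $s_\nu:=(1+2^{-\nu})s/2$. We construct maps $f^\nu$ of the form
 \eqref{eq:f}, with remainders $\phi^\nu$, such that
 $h^\nu:=g-df^\nu\cdot df^\nu$ lies in $\Ord_3$ and
 \begin{equation}\label{eq:ind}
    \|\Theta^2\phi^\nu\|_{s_\nu}\le\kappa^5s^2/4,\qquad
    \epsilon_\nu:=s^{-2}\|h^\nu\|_{s_\nu}\le8^{-\nu}\epsilon_0 .
 \end{equation}
 Suppose that this has been done up to the index $\nu$. Since
 $s_\nu\ge s/2$, the condition \eqref{eq:small} holds for $f^\nu$ and
 $s_\nu$. Let $V^\nu\in\Ord_3$ be given by Theorem~\ref{thm:linear} for
 $h=h^\nu$ and $c=0$, and set $f^{\nu+1}:=f^\nu+V^\nu$. Then
 \[
    h^{\nu+1}=-dV^\nu\cdot dV^\nu\in\Ord_4 .
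 \]
 As $s_\nu/(s_\nu-s_{\nu+1})\le2^{\nu+2}$, it follows from
 \eqref{eq:N2} and \eqref{eq:N3} that
 \[
    \|\partial_\alpha V^\nu\|_{s_{\nu+1}}
       \le2^{\nu+3}\kappa^{-2}C_1s\,\epsilon_\nu,\qquad
    \|\Theta^2V^\nu\|_{s_{\nu+1}}\le4^{\nu+2}C_1s^2\epsilon_\nu .
 \]
 The first inequality gives $\epsilon_{\nu+1}\le C_34^\nu\epsilon_\nu^2$,
 where $C_3$ depends only on $n$, $\kappa$ and $C_1$. If
 $8C_3\epsilon_*\le1$, this implies
 $\epsilon_{\nu+1}\le8^{-\nu-1}\epsilon_0$. The second inequality,
 summed over all the steps so far, gives
 \[
    \|\Theta^2\phi^{\nu+1}\|_{s_{\nu+1}}
      \le\kappa^5s^2/8+32C_1\epsilon_0s^2 .
 \]
 So \eqref{eq:ind} holds for $\nu+1$ if also
 $256C_1\epsilon_*\le\kappa^5$.

 The series $f:=f^0+\sum_\nu V^\nu$ converges with respect to
 $\|\cdot\|_{s/2}$, together with its first derivatives, and
 $h^\nu\to0$. Thus $f$ is a realization of $g$, and
 $\|f-f^0\|_{s/2}\le C_1s^2\sum_\nu\epsilon_\nu\le2C_1\|h^0\|_s$.
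\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
 Let $g$ be a real analytic symmetric tensor near the origin of $\R^n$
 such that $g(0)$ is positive semidefinite, of arbitrary corank. The
 following conditions are equivalent:
 \begin{enumerate}
  \item the origin is a Whitney point of $g$;
  \item $g$ has a $C^\infty$-realization of Whitney type in some
        Euclidean space;
  \item $g$ has a real analytic realization of Whitney type in
        $\R^{n(n+1)/2}$.
 \end{enumerate}
 In this case, the realization is an immersion on a punctured
 neighborhood of the origin, and so $g$ is positive definite there.
\end{theorem}

\begin{proof}
 Clearly (3) implies (2), and (2) implies (1) by
 Proposition~\ref{prop:gram}. Assume (1), and take $f^0$ from
 Proposition~\ref{prop:model}. Both $\|\Theta^2\phi^0\|_s$ and
 $\|h^0\|_s$ are $O(s^3)$, so Lemma~\ref{lem:newton} applies for small
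 $s$. The resulting realization $f$ has the form \eqref{eq:f}, and
 hence is of Whitney type. This proves (3).

 Suppose that $df_x(v)=0$ for a unit vector $v$ and a small $x\ne0$.
 The first $m$ components of this equation give $v_i=O(|x|^2)$, and
 then the others give $\sum x_\alpha v_ap_{\alpha a}=O(|x|^2)$. But the
 $p_{\alpha a}$ $(\alpha\le a)$ are linearly independent, and a product
 of two non-zero linear forms is non-zero. So the length of this sum is
 at least a positive constant times $|x|(\sum v_a^2)^{1/2}$, which is a
 contradiction.
\end{proof}

By Proposition~\ref{prop:gram}, the theorem also shows that the
conditions of Definition~\ref{def:whitney} hold in all adapted
coordinate systems once they hold in one. For $r=0$ it is the
Cartan--Janet theorem. For $r=1$ it takes the following form.

\begin{corollary}\label{cor:one}
 Let $g$ be a real analytic positive semidefinite metric of corank one
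 at the origin of $\R^n$, and suppose that the Hessian of
 $\det(g_{\alpha\beta})$ is non-degenerate there. If $g$ is admissible,
 then it has a real analytic realization in $\R^{n(n+1)/2}$. Otherwise
 it has no $C^2$-realization in any Euclidean space.
\end{corollary}

\begin{proof}
 The second statement follows from \eqref{eq:chris}. The determinant
 has a minimum at the origin, so its Hessian is positive definite, and
 this is true in every coordinate system. If $g$ is admissible, then in
 adapted coordinates $\det(g_{\alpha\beta})-g_{nn}\in\Ord_4$ and
 $T_{n\alpha,n\beta}=\frac12\partial_\alpha\partial_\beta g_{nn}(0)$.
 Hence the origin is a Whitney point.
\end{proof}

\begin{example}
 Consider
 \[
    g=|x|^2F(x)\,dx_n^2+\sum_{j,k<n}g_{jk}\,dx_jdx_k,
 \]
 where $F(0)>0$ and $(g_{jk})$ is positive definite. It is admissible
 if and only if $\partial_ng_{jk}(0)=0$ for all $j,k<n$. In particular,
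 all the metrics \eqref{eq:EK} with $q=1$ have real analytic
 realizations in $\R^N$.
\end{example}

The usual count of jets shows that the dimension is optimal.

\begin{proposition}\label{prop:sharp}
 If $g$ has a Whitney point, then there is a real analytic metric with
 the same $2$-jet as $g$ which has no $C^\infty$-realization in
 $\R^{N-1}$.
\end{proposition}

\begin{proof}
 The Taylor coefficients of $df\cdot df$ of degrees $3,\dots,d$ are
 polynomials in the $(d+1)$-jet of $f$. For maps into $\R^{N-1}$ and
 large $d$, this polynomial map is not surjective, because
 \[
    (N-1)\binom{n+d+1}{n}
    <N\left(\binom{n+d}{n}-\binom{n+2}{n}\right).
 \]
 We add to the $2$-jet of $g$ terms of degrees $3,\dots,d$ that lie
 outside the image. The resulting tensor has a Whitney point, and is
 positive semidefinite by Theorem~\ref{thm:main}.
\end{proof}

Two realizations are called \emph{congruent} if one is the composition
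of the other with an isometry of $\R^N$. The initial data $c$ in
Theorem~\ref{thm:linear}, which consist of $n-r$ functions of $n-1$
variables, produce non-congruent realizations. They play the role of
the spherical curve in the deformations of \cite{HHNUY}, and of the
characteristic function in \cite{HNUY}.

\begin{theorem}\label{thm:deform}
 Suppose that $g$ has a Whitney point of corank $r$, and that $n\ge2$.
 \begin{enumerate}
  \item If $r<n$, then for every $\ell$ the realization $f$ constructed
        above belongs to a real analytic family $f^\tau$ of pairwise
        non-congruent realizations of $g$ in $\R^N$, where $\tau$
        ranges over a neighborhood of the origin of $\R^\ell$.
  \item If $r=n$, then any two real analytic realizations of $g$ in
        $\R^N$ are congruent.
 \end{enumerate}
\end{theorem}

\begin{proof}
 (1) Take $\ell$ linearly independent polynomial initial data
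 $c\in\Ord_4$. We choose $s\le\kappa^3/2$ so small that the remainder
 of $f$ satisfies $\|\Theta^2\phi\|_\sigma\le\kappa^5\sigma^2/16$ for
 $\sigma=s$ and $\sigma=2s$. Theorem~\ref{thm:linear}, applied with
 $h=0$ and radius $2s$, gives linearly independent solutions
 $V^{(1)},\dots,V^{(\ell)}\in\Ord_3$. Put
 $V^\tau:=\tau_1V^{(1)}+\dots+\tau_\ell V^{(\ell)}$. Then
 \[
    g-d(f+V^\tau)\cdot d(f+V^\tau)=-dV^\tau\cdot dV^\tau .
 \]
 For small $\tau$, Lemma~\ref{lem:newton} applies to $f+V^\tau$ with
 radius $s$, and gives a realization
 \[
    f^\tau=f+V^\tau+O(|\tau|^2)
 \]
 with respect to $\|\cdot\|_{s/2}$. All of our estimates remain valid
 for complex coefficients, if the dot product is extended bilinearly.
 Each step of the construction is then holomorphic in $\tau$, and the
 convergence is uniform. So $f^\tau$ is real analytic in $\tau$, and
 $\tau\mapsto f^\tau$ is injective near $\tau=0$. The maps $f^\tau$
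 share a $2$-jet whose derivatives span $\R^N$. An isometry carrying
 one of them to another is therefore the identity.

 (2) Let $f$ and $\tilde f$ be two such realizations. By
 \eqref{eq:gram}, their second derivatives at the origin have the same
 Gram matrix as the $p_{\alpha\beta}$. After applying isometries, we
 may assume that both are of the form \eqref{eq:f}. Then
 $V:=\tilde f-f\in\Ord_3$ solves \eqref{eq:lin} with $h=0$ for the map
 $\hat f:=(f+\tilde f)/2$, and $V\cdot\hat f_\alpha\in\Ord_4$. Since
 $m=0$, there are no initial data. The uniqueness in
 Theorem~\ref{thm:linear}, for small $s$, gives $V=0$.
\end{proof}

We close this section with the case of a curved ambient space.

\begin{proposition}
 Let $\bar g$ be a real analytic Riemannian metric near a point $o$ of
 an $N$-manifold. If $g$ has a Whitney point, then there is a real
 analytic map germ $f$ with $f(0)=o$ and $f^*\bar g=g$.
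\end{proposition}

\begin{proof}
 We use normal coordinates centered at $o$, so that $\bar g$ differs
 from the Euclidean metric by terms of order two. For every map $f$ of
 the form \eqref{eq:f}, we have $f^*\bar g-df\cdot df-g'\in\Ord_3$,
 where $g'$ is the quadratic part of the restriction of $\bar g$ to
 $\R^m\times\{0\}$. Since $g'$ involves neither $x_a$ nor $dx_a$, it
 does not contribute to $T_{\alpha\beta,a\delta}$. So $g-g'$ has a
 Whitney point, and Proposition~\ref{prop:model} gives $f^0$ with
 $g-(f^0)^*\bar g\in\Ord_3$.

 Let $\nabla$ be the Levi-Civita connection of $\bar g$, and
 $\bar\Gamma$ its Christoffel symbols. The linearization of
 $f\mapsto f^*\bar g$ is
 $\bar g(\nabla_\alpha V,f_\beta)+\bar g(\nabla_\beta V,f_\alpha)$.
 In the proof of Theorem~\ref{thm:linear}, we replace the dot product
 by $\bar g(f)$, and $f_{\alpha\beta}$ by
 $\nabla_\alpha f_\beta=f_{\alpha\beta}+\bar\Gamma(f)(f_\alpha,f_\beta)$.
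 The constants may now depend on $\bar g$. Under \eqref{eq:small}, we
 have $\|f\|_s+\|f_a\|_s\le Cs$ and $\|f_k\|_s\le C$. By \eqref{eq:N1},
 we can substitute $f$ into the Taylor series of $\bar g$ and
 $\bar\Gamma$ when $\kappa$ is small. Then $J$ and the inner product
 change by terms of norm at most $Cs$, and $\psi_a$ in \eqref{eq:psi}
 changes by a term of norm at most $Cs^3\le C\kappa^5s$. So the proof
 goes through as before.

 In Lemma~\ref{lem:newton}, the new error $h^{\nu+1}$ is now a Taylor
 remainder which is at least quadratic in $V^\nu$ and $dV^\nu$. It lies
 in $\Ord_4$, and its norm is at most a constant times
 $(\|V^\nu\|_{s_{\nu+1}}+\|dV^\nu\|_{s_{\nu+1}})^2$. Thus
 $\epsilon_{\nu+1}\le C_34^\nu\epsilon_\nu^2$ still holds, and the
 iteration converges.
\end{proof}

\section{Metrics with degenerate singular points}
\label{sec:degenerate}

We show here that positive definiteness in
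Definition~\ref{def:whitney} cannot be weakened to semidefiniteness,
even for isolated singular points of corank one. First, a realization
need not exist.

\begin{example}
 For $n\ge2$, the metric
 \[
    g=(1+x_n^2)\,dx_1^2+\sum_{1<j<n}dx_j^2+(|x'|^2+x_n^4)\,dx_n^2
 \]
 is admissible, and is of the form \eqref{eq:EK} with $q=2$. On the
 $x_n$-axis, a $C^2$-realization would satisfy $|f_n|=x_n^2$ and, by
 \eqref{eq:chris}, $f_{11}\cdot f_n=-x_n$. Then $|f_{11}|\ge1/|x_n|$,
 which is impossible.
\end{example}

\begin{remark}
 The obstruction disappears if one timelike direction is allowed. For
 any metric $g$ of the form \eqref{eq:EK} and any $q$, the metric
 $g+x_n^2\,dx_n^2$ has a real analytic realization $f$ in $\R^N$ by
 Corollary~\ref{cor:one}. So $g$ is induced by the single-valued real
 analytic map $(f,x_n^2/2)$ into the Lorentz--Minkowski space of
 dimension $N+1$.
\end{remark}

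Secondly, when a realization exists, its dimension cannot be bounded in
terms of $n$.

\begin{proposition}
 Let $n\ge3$ and $Q\ge1$. There is a polynomial map from $\R^n$ to a
 Euclidean space, of corank one at the origin and an immersion
 elsewhere, whose induced metric has no $C^\infty$-realization in
 $\R^Q$ near the origin.
\end{proposition}

\begin{proof}
 Choi, Dai, Lam and Reznick \cite{CDLR} proved that, for every $Q$,
 there is a real polynomial in two variables which is a sum of squares
 of polynomials, but not a sum of $Q$ such squares. Homogenizing it, we
 get a form $G_0(x_1,x_2,x_3)$ of some degree $2d\ge2$ with the same
 property. The property persists when $G_0$ is regarded as a form in
 $n$ variables. The sums of $Q$ squares of forms of degree $d$ make up
 a closed set, since a bound on the sum bounds each summand. Hence, for
 small $\epsilon>0$,
 \[
    G:=G_0+\epsilon\sum_\alpha x_\alpha^{2d}
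 \]
 is not a sum of $Q$ squares. It is positive away from the origin, and
 we can write $G=u_1^2+\dots+u_t^2$ with forms $u_1,\dots,u_t$ of degree
 $d$. The map
 \[
    \Bigl(x_1,\dots,x_{n-1},\ \int_0^{x_n}u_1\,dx_n,\ \dots,\
          \int_0^{x_n}u_t\,dx_n\Bigr)
 \]
 has corank one at the origin and is an immersion elsewhere, and its
 metric satisfies $g_{nn}=G$. If $f$ were a $C^\infty$-realization in
 $\R^Q$, then $|f_n|^2=G$. The $Q$ components of $f_n$ would be
 $O(|x|^d)$, and their Taylor terms of degree $d$ would express $G$ as
 a sum of $Q$ squares, a contradiction.
\end{proof}

\end{document}
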